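# Critical behaviour of Wiener sausage percolation with a small radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** Place a Wiener sausage of duration $t$ and radius $r$ at each point of a Poisson process in $\mathbb R^d$, $d\ge4$. Erhard and Poisat found the order of the critical time $t_c(r)$ as $r\to0$. We describe the transition itself. For $d\ge7$ and every fixed small $r$, the mean cluster size, the percolation probability and the critical cluster size have mean-field exponents. For $d\in\{4,5,6\}$ these quantities have the asymptotics of a Poisson Galton–Watson tree, constants included, outside a shrinking window around the critical intensity. The window has relative width $1/\log(1/r)$ for $d=4$ and $r^{5/2}$ for $d=5$, and it is smaller than any power of $r$ for $d=6$. For $d=4,5$ we show that this width cannot be reduced. This gives a rigorous form of the Ginzburg criterion.

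## 1. Introduction

*Notation.* The letters $c,C$ denote positive constants that depend only on $d$ and may vary between occurrences. We write $f\lesssim g$ for $f\le Cg$, $f\asymp g$ for $f\lesssim g\lesssim f$, and $f\simeq g$ for $f/g\to1$. Lebesgue measure is $\mathrm{Leb}$, and $\mathcal B(z,r)$ is an open Euclidean ball.

### 1.1 Introduction to the model

Let $d\ge4$. Start an independent Brownian motion $B^x$ from each point $x$ of a Poisson process of intensity $\lambda$ in $\mathbb R^d$. The *occupied set* is the union of the Wiener sausages $W^{x,r}_{[0,t]}=\bigcup_{s\le t}\mathcal B(B^x_s,r)$. Let $\lambda_c(t,r)$ be the critical intensity for the existence of an unbounded component. For $\lambda=1$ and small $r$, Erhard, Martínez and Poisat [EMP] showed that there is a non-trivial critical time $t_c(r)$. Erhard and Poisat [EP] proved that
$$t_c(r)\asymp\sqrt{\log(1/r)}\quad(d=4),\qquad t_c(r)\asymp r^{(4-d)/2}\quad(d\ge5).\tag{1.1}$$

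Their lower bound compares a cluster with a branching process. We ask how close to the critical point such a description remains accurate. Let $\mathbb P^0$ be the law of the model with an extra sausage started at the origin, and let $\mathcal C$ be the set of sausages in its cluster. Put
$$\chi=\mathbb E^0|\mathcal C|,\qquad\theta=\mathbb P^0(|\mathcal C|=\infty).$$

By scaling, the shape of the sausages enters only through $\rho=r/\sqrt t$. For two independent sausages define
$$v(\rho)=\mathrm E\,\mathrm{Leb}\{z:\ W^{0,\rho}_{[0,1]}\cap(z+\widetilde W^{0,\rho}_{[0,1]})\ne\emptyset\},\qquad N=1/v(\rho).$$
A sausage meets $\lambda t^{d/2}/N$ others on average, and $N\to\infty$ as $\rho\to0$. With the constant $\kappa$ of Proposition 2.1, the *window* is
$$w=N^{-1}\ (d=4),\qquad w=N^{-2}\ (d=5),\qquad w=e^{-N^\kappa}\ (d=6),\qquad w=0\ (d\ge7).$$

### 1.2 Main results

**Theorem 1.1.** *Let $d\ge7$ and $\lambda=1$. There are $r_0,\varepsilon_0>0$ such that, for all $r\le r_0$, $0<\varepsilon\le\varepsilon_0$ and $n\ge1$,*
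$$\begin{aligned}\chi&\asymp\varepsilon^{-1}&&\text{at }t=(1-\varepsilon)t_c(r),\\ \theta&\asymp\varepsilon&&\text{at }t=(1+\varepsilon)t_c(r),\\ \mathbb P^0(|\mathcal C|\ge n)&\asymp n^{-1/2}&&\text{at }t=t_c(r).\end{aligned}$$

This is deduced from a statement that holds in every dimension and identifies the constants.

**Theorem 1.2.** *Let $d\ge4$ and $\rho\to0$. Then $\lambda_c\,t^{d/2}\simeq N$. If $\varepsilon\to0$ with $w/\varepsilon\to0$, then*
$$\chi\simeq\frac1\varepsilon\ \text{ at }\lambda=(1-\varepsilon)\lambda_c,\qquad\theta\simeq2\varepsilon\ \text{ at }\lambda=(1+\varepsilon)\lambda_c.$$
*If $n\to\infty$ with $nw^2\to0$, then*
$$\mathbb P^0(|\mathcal C|\ge n)\simeq\sqrt{\frac2{\pi n}}\ \text{ at }\lambda=\lambda_c.$$

For $d\ge7$ there is no condition on the relative speeds of $\rho$, $\varepsilon$ and $n$. For $d=4,5$ the condition on $\varepsilon$ cannot be weakened.

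**Theorem 1.3.** *Let $d\in\{4,5\}$, let $L$ be a large enough constant, and take $\lambda=(1-\varepsilon)\lambda_c$ with $\varepsilon=Lw$. Then*
$$1+cL^{-(6-d)/2}\le\liminf_{\rho\to0}\varepsilon\chi\le\limsup_{\rho\to0}\varepsilon\chi\le1+CL^{-1/2}.$$

### 1.3 Discussion

**(1)** At $t=t_c(r)$ one has $\lambda_c=1$ (Section 6.1), so $N\simeq t_c(r)^{d/2}$. By (1.1), this gives the windows quoted in the abstract. Heuristically, at distance $\varepsilon$ from criticality a large cluster has $\varepsilon^{-2}$ sausages and diameter $\varepsilon^{-1/2}\sqrt t$. A box of that size holds about $N\varepsilon^{3-d/2}$ such clusters. Ginzburg's criterion [Gi] predicts mean-field behaviour exactly when this number is large.

**(2)** The closest result on this type of model is due to Bi, Cai, Li, Ráth and Zhang [BCLRZ]. They find the first-order threshold of finitary random interlacements, the lattice analogue, by comparing with a Galton–Watson process at a *fixed* relative distance from criticality. The first assertion of Theorem 1.2 is the continuum counterpart of their theorem, and it shows that the transition occurs when the mean degree is asymptotically one. The other assertions concern distances that tend to zero.

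**(3)** Mean-field exponents for $d>6$ were obtained for spread-out lattice percolation through the triangle condition and the lace expansion [AN, BA, HS]. Continuum versions are in [HHLM], and versions with marks in [DH, CD]. The latter use bounds on the degree that are uniform in the mark, which fail for Brownian paths. For $d\le6$, the location of the spread-out critical point was studied by Frei and Perkins [FP] and Hong [Ho1, Ho2]. We do not know of an earlier proof of the near-critical laws up to the Ginzburg window in dimension four or five.

**(4)** Several ideas are borrowed.

- The differential inequalities of Section 3 are those of Aizenman and Newman [AN]. Duminil-Copin, Markar, Panis and Slade [DMPS] and Blanc-Renaudie [Bl] recently replaced the lace expansion by an induction in the parameter, and we follow that strategy. Our implementation tracks eigenvalues of Fourier transforms. For $d\le6$ it loses no power of $\chi$, which is needed to reach the window.
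- The block scheme of Section 4 descends from Penrose [Pe] and [BCLRZ]. Here its building blocks are whole near-critical clusters.
- Section 5 uses a sharp form of the Aizenman–Barsky inequality [AB] and a Cauchy–Schwarz bound as in Durrett and Nguyen [DN]. Sharp magnetization bounds appear in [HN] for the hypercube, and thinning by the magnetization appears in [Va].

### 1.4 Open questions

**(1)** Erhard and Poisat asked for a limiting object as $r\to0$. Theorem 1.3 suggests that for $d=4,5$ there is one inside the window that is not a branching process. We do not construct it.

**(2)** For $d=6$ we expect the true window to be $e^{-cN}$, which we do not reach. We also do not treat the one-arm probability or the pointwise decay of connectivities.

### 1.5 Outline

Section 2 sets up the operators and states the estimates on sausages. Section 3 follows the subcritical phase up to the window, and Section 4 shows that percolation occurs shortly afterwards. Section 5 proves Theorem 1.2, and Section 6 proves Theorems 1.1 and 1.3. The estimates on sausages are proved in Section 7.

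## 2. Preliminaries on the intersection graph

We scale so that $t=1$ and the radius is $\rho$. Throughout, $\rho$ is small, and $o(1)$ refers to a sequence of parameters along which $\rho\to0$.

### 2.1 Kernels

A path $x:[0,1]\to\mathbb R^d$ has a starting point $x_0$ and a *shape* $\bar x=x-x_0$. Let $\mathrm P$ be Wiener measure on shapes. The symbols $\mathrm E$, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_p$ refer to $\mathrm P$, or to $\mathrm P\otimes\mathrm P$ for functions of two shapes. Put $\nu=N\,\mathrm{Leb}\otimes\mathrm P$, and write $\langle\cdot,\cdot\rangle_\nu$ and $\|\cdot\|_\nu$ for $L^2(\nu)$. The model is a Poisson process $\omega$ of paths with intensity $\beta\nu$, where $\beta=\lambda/N$. Its critical value is $\beta_c$.

Write $x\sim y$ if the sausages of $x$ and $y$ meet, and call a path in this graph a *chain*. Let $\mathcal C(x)$ be the cluster of $x$ in $\omega\cup\{x\}$. Let $\mathcal N_x$ be the set of all paths adjacent to an element of $\mathcal C(x)$. We use the operators on $L^2(\nu)$ given by
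$$A(x,y)=\mathbf 1\{x\sim y\},\qquad T(x,y)=\tau(x,y)=\mathbb P(y\in\mathcal N_x),\qquad G=I+\beta T.$$
Inside a product of operators, a function acts by multiplication. A translation invariant kernel $K$ has the Fourier transform
$$\hat K(k)(\bar x,\bar y)=N\int K(\bar x,\bar y+z)\,e^{\mathrm ik\cdot z}\,dz,$$
which is an operator on $L^2(\mathrm P)$. On functions of the shape, $K$ acts as $\hat K(0)$. For $K\ge0$ we set $\|K\|=\|\hat K(0)\|$; this bounds every $\|\hat K(k)\|$, and hence the norm of $K$ on $L^2(\nu)$. Note that $\chi=1+\beta\langle1,T1\rangle$. Finally, put
$$U=\hat A(0),\qquad Y(\bar x)=\max\{1,\|U(\bar x,\cdot)\|_2\}.$$

**Proposition 2.1.** *There is $\kappa\in(0,1/5)$ such that, as $\rho\to0$:*

1. *$v(\rho)\asymp1/\log(1/\rho)$ if $d=4$, and $v(\rho)\asymp\rho^{d-4}$ if $d\ge5$;*
2. *$\|U-1\|_p\to0$, and hence $\|Y-1\|_p\to0$, for every $p<\infty$;*
3. *$\|\hat A(k)\|\lesssim|k|^{-1/2}+N^{-c}$;*
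4. *$\mathrm E[Y^5(A^3(x,x)+A^4(x,x))]\lesssim N^{-3\kappa}$;*
5. *the kernel $A(x,y)e^{2|x_0-y_0|}$ has bounded norm.*

Parts 2–5 remain true, with the same $N$, if $\mathrm P$ is replaced by a rotation invariant law with density at most $2$. Sections 2.2, 3 and 4 use nothing else about $\mathrm P$, so **they hold uniformly for all such laws**.

### 2.2 Diagrammatic bounds

We use the following standard tools for Poisson processes; see [LP], [vdB] and [HHLM, Section 2].

- The Mecke formula and the Harris inequality.
- The BK inequality: the probability that increasing events occur on disjoint finite sets of points is at most the product of their probabilities.
- Russo's formula, $\partial_\beta\mathbb EF=\int\mathbb E[F(\omega\cup\{z\})-F(\omega)]\,\nu(dz)$.
- Given a finite cluster $\mathcal C(x)$, the process outside $\mathcal N_x$ is still Poisson.
- Mass transport: $\mathrm E\int\Phi(x,y)\nu(dy)=\mathrm E\int\Phi(y,x)\nu(dy)$ for translation invariant $\Phi\ge0$.

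Inequalities between kernels are pointwise.

Add to $\omega$ an independent Poisson process of intensity $\phi\nu$, and cut a self-avoiding chain at the new points. Mecke and BK give the first bound below, and looking at the first step of a chain gives the second:
$$T_{\beta+\phi}\le\sum_{n\ge0}(T_\beta\phi)^nT_\beta,\qquad T\le A+\beta AT.\tag{2.1}$$
Cutting at branch points gives the tree-graph bounds, for $f\ge0$:
$$\mathbb P(y,z\in\mathcal N_x)\le\int G(x,du)\,\tau(u,y)\tau(u,z),\qquad\mathbb E\Big(\int_{\mathcal N_x}f\,d\nu\Big)^3\le3\,G\big(Tf\cdot G(Tf)^2\big)(x).\tag{2.2}$$

Let $\Lambda=\Lambda(\beta)=\|T_\beta\|$ and $\beta_T=\sup\{\beta:\Lambda(\beta)<\infty\}$. Then $\Lambda(0)=1+o(1)$ and $\beta_T\le\beta_c$. By (2.1), $1/\Lambda$ is non-increasing and $1$-Lipschitz. In particular
$$\beta_T-\beta\ge1/\Lambda(\beta)\qquad(\beta<\beta_T).\tag{2.3}$$
For $\beta\le2$, the second part of (2.1) and its transpose give
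$$\|\hat T(0)(\bar x,\cdot)\|_2\lesssim\Lambda Y(\bar x),\qquad\hat T(0)\le U+\beta U^2+\beta^2U\hat T(0)U\le U+C\Lambda\,Y\otimes Y.\tag{2.4}$$
Thus $Tf\lesssim\Lambda Y\|f\|_2$ for every function $f\ge0$ of the shape. We use this constantly.

**Lemma 2.2.** *For $\beta<\beta_T$, the derivative $\dot T=\partial_\beta T$ satisfies*
$$0\le T^2-\dot T\le GHG,\qquad H(u,u')=\tau(u,u')\,T^2(u,u').$$

*Proof.* By Russo's formula, $\dot T(x,y)$ is the integral over $z$ of the probability that $z\in\mathcal N_x$, $y\notin\mathcal N_x$, and $z$ is joined to $y$ through $\omega\setminus\mathcal N_x$. Conditioning on $\mathcal C(x)$ gives $\dot T\le T^2$. This bound also justifies passing to infinite volume in Russo's formula.

Given $\mathcal C(x)$, Mecke and BK show that the last two requirements have probability at least $\tau(z,y)-(T\mathbf 1_{\mathcal N_x}G)(z,y)$. Multiply by $\mathbf 1_{\mathcal N_x}(z)$, integrate, and apply (2.2). ∎

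**Lemma 2.3.** *Suppose that $\limsup\beta\le1$ and that $\Lambda$ is finite and tends to infinity. Then $\|\hat T(0)/\Lambda-1\|_p\to0$ for all $p<\infty$, and $\chi\simeq\Lambda$.*

*Proof.* Let $K=\hat T(0)/\Lambda$. By (2.4) and Proposition 2.1(2), $K\le\beta^2\langle1,K1\rangle+o(1)\le1+o(1)$, with errors small in $L^2$. Also $K\ge0$, and its $L^2$ norm is at least its operator norm, which is $1$. Hence $K\to1$ in $L^2$. By (2.4), $K$ is bounded in every $L^p$. Finally $\beta\to1$, because $1/\Lambda\ge1/\Lambda(0)-\beta$. ∎

## 3. The subcritical phase

For $\beta<\beta_T$ the operator $\hat T(k)$ is self-adjoint and Hilbert–Schmidt. Let $\Lambda_k\in[0,\Lambda]$ be the top of its spectrum, so that $\Lambda_0=\Lambda$. For $\xi\in\mathbb R^d$ put
$$K^\xi(x,y)=K(x,y)\cosh(\xi\cdot(y_0-x_0)),\qquad\Lambda^\xi=\|T^\xi\|.$$

The numerical radius of a non-negative kernel equals the norm of its symmetric part. Berger's inequality says that the numerical radius of $X^n$ is at most the $n$-th power of that of $X$ [Pea]. Applied to $\tau(x,y)e^{\xi\cdot(y_0-x_0)}$, it gives
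$$\|(T^n)^\xi\|\le(\Lambda^\xi)^n.\tag{3.1}$$

Define the weighted triangle $\nabla=\mathrm E[Y^2T^3(x,x)]$ and the coupling
$$g=N^{-3\kappa}+\begin{cases}N^{-1}\Lambda^{3-d/2}=(w\Lambda)^{3-d/2},&d=4,5,\\N^{-1}\log(2+\Lambda),&d=6,\\0,&d\ge7.\end{cases}$$

**Proposition 3.1.** *There is $\eta_0>0$ such that the following hold whenever $\Lambda$ is finite and $w\Lambda\le\eta_0$.*

1. *$\mathrm E[Y^5T^3(x,x)]\lesssim g$ and $\mathrm E[Y^5T^4(x,x)]\lesssim g\Lambda$.*
2. *$\max\{5/6,1-Cg\}\le\Lambda'/\Lambda^2\le1$ almost everywhere, and $\beta+1/\Lambda=1+o(1)$.*
3. *If $d\le6$, then $\Lambda_k\le\Lambda/12$ for $|k|\ge C\Lambda^{-1/2}$, and $\Lambda^\xi\le\frac{10}9\Lambda$ for $|\xi|\le c\Lambda^{-1/2}$.*

The proof rests on two lemmas, in both of which $\beta<\min\{\beta_T,2\}$.

**Lemma 3.2.** *For each $k$, the function $\Lambda_k$ is locally Lipschitz in $\beta$. At almost every $\beta$ with $\Lambda_k\ge\Lambda/20$, we have $|\Lambda_k'-\Lambda_k^2|\lesssim\nabla\Lambda^2$.*

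When $\nabla$ is small, Lemma 3.2 with $k=0$ allows us to use $u=\log(\Lambda/\Lambda(0))$ as the parameter in place of $\beta$.

**Lemma 3.3.** *Suppose that $\nabla$ is below a small constant at $u=s$, and put $J=\int_0^s\sqrt\nabla\,du$. Then, at $u=s$,*
$$\Lambda_k\le\Lambda/12\ \text{ for }|k|\ge Ce^{-s/2+CJ},\qquad\Lambda^\xi\le\tfrac{10}9\Lambda\ \text{ for }|\xi|\le ce^{-s/2-CJ}.$$

### 3.1 Proof of Proposition 3.1

Fix a small constant $\eta$. Consider the maximal initial interval of $\beta<\min\{\beta_T,2\}$ on which $w\Lambda\le\eta_0$, $\nabla\le\eta$ and, if $d\le6$, $J\le1$. On this interval $\Lambda'\ge\frac56\Lambda^2$, so $\beta\le3/2$. By Lemma 3.3,
$$\mathrm{Leb}\{k:\Lambda_k>\Lambda/12\}\lesssim\Lambda^{-\alpha},\qquad\alpha=\min\{d/2,13/4\}.$$
For $d\ge7$ we used $J\le\sqrt\eta\,s$ here.

Let $f_k$ be the Fourier transform of $\tau(x,\cdot)$, so that $\|f_k\|_2\lesssim\Lambda Y$ by (2.4). Plancherel's formula gives
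$$T^{n+2}(x,x)=\frac1{N(2\pi)^d}\int\langle f_k,\hat T(k)^nf_k\rangle\,dk.$$
When $\Lambda_k\le\Lambda/12$, we have $\hat T(k)^3\le\frac\Lambda{12}\hat T(k)^2$ as quadratic forms. Therefore
$$T^5(x,x)\le\frac\Lambda{12}T^4(x,x)+CY^2N^{-1}\Lambda^{5-\alpha}.$$
Since $\dot T\le T^2$ and $d\beta/du\le6/(5\Lambda)$, it follows that
$$\frac d{du}T^4(x,x)\le\frac12T^4(x,x)+CY^2N^{-1}\Lambda^{4-\alpha},\qquad\frac d{du}T^3(x,x)\le\frac4\Lambda T^4(x,x).$$
As $4-\alpha>1/2$, the first inequality gives
$$T^4(x,x)\lesssim\Lambda^{1/2}A^4(x,x)+Y^2N^{-1}\Lambda^{4-\alpha}.$$
Inserting this in the second and using Proposition 2.1(4) proves part 1 on our interval.

In particular $\nabla\lesssim g\lesssim\sqrt{\eta_0}+o(1)$. For $d\le6$ we also get $J\lesssim\eta_0^{1/4}+o(1)$; when $d=6$ this uses $s\le N^\kappa$. For small $\eta_0$, the constraints on $\beta$, $\nabla$ and $J$ thus hold with room to spare. By continuity, the interval is the whole range in the statement.

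Lemmas 3.2 and 3.3 now give the bounds on $\Lambda'$ and part 3. Finally,
$$\Big|\beta+\frac1\Lambda-\frac1{\Lambda(0)}\Big|\lesssim\int g\,\frac{d\Lambda}{\Lambda^2}=o(1).\qquad∎$$

### 3.2 Proofs of Lemmas 3.2 and 3.3

*Proof of Lemma 3.2.* By Lemma 2.2 and (2.4), $\hat T(k)$ is locally Lipschitz in Hilbert–Schmidt norm. So for almost every $\beta$, $\Lambda_k'=\langle f,\partial_\beta\hat T(k)f\rangle$, where $f$ is a unit top eigenvector. If $\Lambda_k\ge\Lambda/20$, then $|f|\le T|f|/\Lambda_k\lesssim Y$, and so $G|f|\lesssim\Lambda Y$. By Lemma 2.2 and the symmetry of $H$,
$$|\Lambda_k^2-\Lambda_k'|\le\langle G|f|,HG|f|\rangle\lesssim\Lambda^2\langle Y,HY\rangle\le\Lambda^2\,\mathrm E[Y^2H1]=\Lambda^2\nabla.\qquad∎$$

*Proof of Lemma 3.3.* Put $b=\sqrt\nabla$, a small, positive, continuous and non-decreasing function of $u$. Put also
$$a_k=\Lambda/\Lambda_k-1,\qquad a^\xi=1-\Lambda/\Lambda^\xi.$$

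**1st Step: evolution.** By (2.1) and (3.1), $1/\Lambda^\xi$ is non-increasing and $1$-Lipschitz in $\beta$. Together with Lemma 3.2 this yields
$$\frac d{du}a_k\ge a_k-Cb^2\ \text{ while }a_k\le19,\qquad\frac d{du}a^\xi\le a^\xi+Cb^2.\tag{3.2}$$

**2nd Step: change of scale.** For a unit vector $f=|f|e^{\mathrm i\varphi}$,
$$\Lambda-\langle f,\hat T(k)f\rangle=\big(\Lambda-\langle|f|,T|f|\rangle\big)+\mathrm E\int|f(\bar x)|\,\tau(x,y)\,|f(\bar y)|\,(1-\cos\Theta)\,\nu(dy),$$
where $\Theta=k\cdot(y_0-x_0)+\varphi(\bar y)-\varphi(\bar x)$. Both terms are non-negative. Test $\hat T(jk)$ on $|f|e^{\mathrm ij\varphi}$ and use $1-\cos j\Theta\le j^2(1-\cos\Theta)$. This gives
$$\Lambda-\Lambda_{jk}\le j^2(\Lambda-\Lambda_k),\qquad j\in\mathbb N.\tag{3.3}$$
Also $\cosh z\le\frac34+\frac14\cosh2z$, so $\Lambda^\xi\le\frac34\Lambda+\frac14\Lambda^{2\xi}$. In terms of $a$, these bounds read
$$a_{2k}\le\frac{4a_k}{1-3a_k}\ \text{ if }a_k<\tfrac13,\qquad a^\xi\le\frac{a^{2\xi}}{4(1-a^{2\xi})}.\tag{3.4}$$

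**3rd Step: initial values.** Take $u=0$. By Proposition 2.1(3), $a_k>11$ for $|k|\ge C_0$. By (3.3) with $j=\lceil C_0/|k|\rceil$, we get $a_k\ge c|k|^2$ for $|k|\le C_0$. By Proposition 2.1(5), $a^\xi\le C|\xi|^2$ for $|\xi|\le1$.

**4th Step: comparison.** Define a function $F$ on $[0,s]$, working downwards from $F(s)=11$. It solves $F'=(1-Cb)F$, except that it is multiplied by $4/(1-3b)$ each time it comes down to $b$. Thus $b\le F\le11$. Let $n$ be the number of jumps. They are at least $1$ apart, so the values of $b$ at the jumps sum to at most $1+J$. Hence
$$F(0)=4^ne^{-s+O(1+J)}.\tag{3.5}$$

Suppose $a_k(s)\le11$. Since $b^2\le bF$, (3.2) and (3.4) show that $a_{2^jk}\le F$ between the $j$-th and $(j+1)$-th jumps. So $a_{2^nk}(0)\le F(0)\le11$, and the 3rd Step gives $c4^n|k|^2\le F(0)$. With (3.5), this proves the first claim.

For the second claim, start instead from $F(s)=1/10$, solve $F'=(1+Cb)F$, and multiply by $4(1-4b)$ at the jumps. Again (3.5) holds, and $F\le1/10$. If $|\xi|\le ce^{-s/2-CJ}$, the 3rd Step gives $a^{2^n\xi}(0)\le F(0)$. Now move upwards in $u$, halving the tilt at each jump. By (3.2) and (3.4) the bound by $F$ is preserved, so $a^\xi(s)\le1/10$. ∎

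## 4. Upper bound on the critical intensity

**Proposition 4.1.** *Let $d\le6$. There is $\eta_1\in(0,\eta_0]$ with the following property. Define $\beta_*$ by letting $\Lambda(\beta_*)$ be the largest number of the form $2^n\Lambda(0)$ that does not exceed $\eta_1/w$. Then $\beta_c\le\beta_*+Cw$.*

**Corollary 4.2.** *Let $d\ge4$. Then $\beta_T\to1$. Whenever $\Lambda$ is finite and $w\Lambda\le\eta_1/2$,*
$$(\beta_T-\beta)\Lambda=1+O(\sqrt{w\Lambda})+o(1).$$
*In particular $\Lambda(\beta_T-\varepsilon)\simeq1/\varepsilon$ if $\varepsilon\to0$ and $w/\varepsilon\to0$. If $d\le6$, then $\beta_c-\beta_T\lesssim w$.*

*Proof.* For $d\ge7$, integrate Proposition 3.1(2) up to $\beta_T$. For $d\le6$ we have $\beta_*\le\beta_T\le\beta_c\le\beta_*+Cw$. Integrating up to $\beta_*$ gives
$$\beta_T-\beta=\frac1\Lambda+O(w)+O\Big(\int_\Lambda^{\Lambda(\beta_*)}g\,\frac{d\Lambda}{\Lambda^2}\Big).$$
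The integral is $O(\sqrt{w\Lambda}+o(1))/\Lambda$. ∎

In the rest of this section $\beta=\beta_*$. Constants do not depend on $\eta_1$, which is chosen last. Note that $\Lambda\to\infty$ and $g\lesssim\sqrt{\eta_1}+o(1)$. Define
$$\varphi_3(\bar x)=(TYTYT)(x,x),\qquad\varphi_4(\bar x)=(TYTY^2TYT)(x,x).$$

**Lemma 4.3.** *There are constants $c_1,R_1,R_2$, a length $\ell\asymp\sqrt\Lambda$, and a set of* good *shapes of probability at least $1/2$, such that every path $x$ with a good shape has the following two properties.*

*First,*
$$Y\le2,\qquad\varphi_4\lesssim g\Lambda,\qquad G\varphi_4\lesssim g\Lambda^2,\qquad G\varphi_3\lesssim g\Lambda.\tag{4.1}$$

*Second, let $\tau^*(x,y)$ be the probability that $x$ and $y$ are joined by a chain whose paths all start within distance $R_2\ell$ of $x_0$. For $\sigma\in\{\pm1\}^d$ let $\Pi_\sigma=\{z:\ell\le\sigma_iz_i\le R_1\ell\text{ for all }i\}$. Then for every $\sigma$,*
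$$\int\tau^*(x,y)\,\mathbf 1\{\bar y\text{ good},\ y_0-x_0\in\Pi_\sigma\}\,\nu(dy)\ge c_1\Lambda.\tag{4.2}$$

### 4.1 Coarse-graining: proof of Proposition 4.1

For $p\in\mathbb Z^2\times\{0\}^{d-2}$, let $Q_p$ be the set of paths starting in the cube $\ell p+[-R_1\ell,R_1\ell]^d$. Let $Q_p^+$ be the set of paths starting within distance $R_2\ell$ of this cube. If $x\in Q_p$ and $q$ is a neighbour of $p$, then some $x_0+\Pi_\sigma$ lies in the cube of $q$: choose each sign so as to move towards $\ell q$.

Call two sites *near* if they are within distance $R_3$. The constant $R_3$ is so large that $Q_p^+\cap Q_q^+\ne\emptyset$ forces $q$ to be near $p$ and near every neighbour of $p$.

Let $L$ be large, let $\eta$ be small, and put $\delta=L/\Lambda$. Give each site an independent Poisson process $\omega_p$ of intensity $\delta\nu$ on $Q_p$. The union of $\omega$ and all the $\omega_p$ is dominated by the model at intensity $\beta+C\delta$. It suffices to show that this union percolates with positive probability.

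*Sources.* A *source* at $p$ is a function $0\le\gamma\le1$, supported on the paths of $Q_p$ with a good shape, such that
$$\int\gamma\,d\nu=\Lambda^2,\qquad\|YT\gamma\|_\nu^2\le\eta\Lambda^3.$$
At the origin, take $\gamma$ equal to a constant $\gamma_0$ on these paths. Then $\gamma_0\asymp\Lambda^{2-d/2}/N\lesssim g/\Lambda$, and
$$\|YT\gamma\|_\nu^2\le\gamma_0\int\gamma\,T(Y^2\,T1)\,d\nu\lesssim\gamma_0\Lambda^4\lesssim g\Lambda^3.$$
So $\gamma$ is a source once $g/\eta$ is small.

*The step at $p$.* Given a source $\gamma$, thin $\omega_p$ to a process of *seeds* of intensity $\delta\gamma\nu$. Let $S$ be the union of the sets $S_q$ produced by earlier steps. Let $S_p$ be the set of $y\in Q_p^+$ that are joined to a seed by a chain with inner vertices in $\omega\cap(Q_p^+\setminus S)$. Finding $S_p$ reveals $\omega$ only inside $S_p$, so $\omega$ remains Poisson outside the explored sets. The step *succeeds* if:

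- **(a)** for each neighbour $q$ of $p$, the paths of $S_p\cap Q_q$ with a good shape have $\nu$-measure at least $\Lambda^2$;
- **(b)** $\|YT(Y\mathbf 1_{S_p})\|_\nu^2\le\eta\Lambda^3$;
- **(c)** $\langle Y\mathbf 1_{S_p},T(Y\mathbf 1_{S_q})\rangle_\nu\le\sqrt\eta\,\Lambda^2$ for $q=p$ and for every earlier site $q$ near $p$.

After a success, a multiple of the indicator of the set in (a) is a source at $q$. Any seed drawn from it is connected to a seed of $p$.

*The algorithm.* Start at the origin. Then repeatedly perform a step at an untreated site that has a successful neighbour, called its parent, and no failed site near it.

*Probability of failure.* All probabilities here are conditional on the past. If $y,y'\in S_p$, then either the two connections are disjoint, or $y$ and $y'$ are joined to the same seed. By BK and (2.2),
$$\begin{aligned}\mathbb P(y\in S_p)&\le\delta\,T\gamma(y),\\ \mathbb P(y,y'\in S_p)&\le\mathbb P(y\in S_p)\,\mathbb P(y'\in S_p)+\delta\iint\gamma(x)\nu(dx)\,G(x,du)\,\tau(u,y)\tau(u,y').\end{aligned}\tag{4.3}$$

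For (a), let $X$ be the measure in question, and let $Z_y$ be the number of seeds joined to $y$ as in the definition of $S_p$. We use $\mathbb P(Z_y\ge1)\ge\mathbb EZ_y-\mathbb EZ_y(Z_y-1)$. By Mecke and BK, a seed $x$ is joined to $y$ with probability at least $\tau^*(x,y)-\beta(T\mathbf 1_{S\cap Q_p^+}T)(x,y)$. So (4.2) and (2.2) give
$$\mathbb EX\ge c_1\delta\Lambda^3-C\delta\Lambda\langle\gamma,T(Y\mathbf 1_{S\cap Q_p^+})\rangle_\nu-C\delta^2\Lambda\|YT\gamma\|_\nu^2.$$

The set $S\cap Q_p^+$ is covered by boundedly many sets $S_q$, all from successful steps near the parent. For each of them, apply (c) at the later of $q$ and the parent. This bounds the scalar product by $C\sqrt\eta\,\Lambda^2$. Hence $\mathbb EX\ge c_1L\Lambda^2/2$ if $\eta$ is small given $L$. By (4.3),
$$\operatorname{Var}X\le\delta\int\gamma\,G(T1)^2\,d\nu\lesssim L\Lambda^4.$$
So (a) fails with probability $O(1/L)$.

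For (b), the kernel $TYTY^2TYT$ is positive semi-definite with diagonal $\varphi_4$. By (4.3) and (4.1),
$$\mathbb E\|YT(Y\mathbf 1_{S_p})\|_\nu^2\le\delta^2\Big(\int\gamma\sqrt{\varphi_4}\,d\nu\Big)^2+\delta\int\gamma\,G\varphi_4\,d\nu\lesssim L^2g\Lambda^3.$$

For (c) with $q\ne p$, property (b) at $q$ bounds the expectation by
$$\delta\,\|YT\gamma\|_\nu\,\|T(Y\mathbf 1_{S_q})\|_\nu\le L\eta\Lambda^2.$$
For $q=p$, (4.3) bounds it by
$$\delta^2\Lambda\|YT\gamma\|_\nu^2+\delta\int\gamma\,G\varphi_3\,d\nu\lesssim(L^2\eta+Lg)\Lambda^2.$$

By Markov's inequality, a step fails with conditional probability $O(L^{-1}+L^2\sqrt\eta+L^2g/\eta)$. We make this as small as we wish by choosing $L$, then $\eta$, then $\eta_1$.

*Conclusion.* We can couple the failed sites with a subset of an i.i.d. set of marked sites of small density. By a Peierls argument, with positive probability the origin starts an infinite nearest-neighbour path of sites having no marked site near them. On this event the algorithm never stops. Then infinitely many seeds are connected to the finitely many seeds of the origin, so there is an infinite cluster. Hence $\beta_c\le\beta_*+CL/\Lambda$. ∎

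### 4.2 Proof of Lemma 4.3

**1st Step: the mean displacement.** Let
$$\pi(dz)=N\Lambda^{-1}\,\mathrm E[\tau(\bar x,\bar y+z)]\,dz.$$
This measure is rotation invariant. Its mass is at most $1$ and tends to $1$, by Lemma 2.3. By Proposition 3.1(3),
$$\int\cos(k\cdot z)\,d\pi\le\tfrac1{12}\ \text{ for }|k|=C\Lambda^{-1/2},\qquad\int\cosh(\xi\cdot z)\,d\pi\le\tfrac{10}9\ \text{ for }|\xi|=c\Lambda^{-1/2}.$$
So an annulus $\{c\sqrt\Lambda\le|z|\le C\sqrt\Lambda\}$ has mass at least $1/4$. By rotation invariance we can choose $\ell$, $R_1$ and $c_1$ so that each box
$$\Pi_\sigma^-=\{z:2\ell\le\sigma_iz_i\le(R_1-1)\ell\text{ for all }i\}$$
has mass at least $4c_1$.

**2nd Step: the initial shape hardly matters.** Let $m_\sigma(\bar x)$ be the integral of $\tau(x,y)$ over $y_0-x_0\in\Pi_\sigma$. Let $m^-(\bar x)$ be its integral over $y_0-x_0\notin\Pi_\sigma^-$. Then $\mathrm Em^-\le(1-4c_1)\Lambda$ and $\|m^-\|_2\le\Lambda$. Let $A_>$ be the restriction of $A$ to $|y_0-x_0|>\ell$. By (2.1),
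$$T1-m_\sigma\le A1+\beta Um^-+\beta A_>T1.$$
By Proposition 2.1(2),(5) and Lemma 2.3, this gives $m_\sigma/\Lambda\ge4c_1-o(1)$, with an error small in $L^2$. Thus $m_\sigma\ge3c_1\Lambda$ with probability tending to one.

**3rd Step: confinement.** For $j\le n$ define $\beta_j$ by $\Lambda(\beta_j)=2^j\Lambda(0)$, and put $\delta_j=\beta_{j+1}-\beta_j$. By Proposition 3.1, $\delta_j\Lambda(\beta_j)\le3/5$, and $\delta_j\Lambda^\xi(\beta_j)\le2/3$ for $|\xi|\le c2^{-j/2}$.

Let $F_{j,D}(x,y)$ be the probability, at $\beta_j$, that some self-avoiding chain from $x$ to $y$ contains a path starting farther than $D$ from $x_0$. Take such a chain at $\beta_{j+1}$ for the distance $D+D'$, and cut it at the new points. Either some new point starts farther than $D'$ from $x_0$, or some piece strays farther than $D$ from its own beginning. With $T=T_{\beta_j}$ and $R=\sum_{i\ge0}\delta_j^iT^i$, Mecke and BK give
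$$F_{j+1,D+D'}\le RF_{j,D}R+(R-I)_>\,TR,$$
where the subscript restricts to displacements larger than $D'$. Since $\|R\|\le5/2$, (3.1) yields
$$\|F_{j+1,D+D'}\|\le7\|F_{j,D}\|+C2^j\exp(-cD'2^{-j/2}).$$

Moreover $\|F_{0,D}\|\lesssim e^{-D}$. For a large constant $b$, start from $D=b2^{n/2}$ and use $D'=b(n-j)2^{j/2}$ at stage $j$. We obtain $\|F_{n,Cb2^{n/2}}\|\lesssim e^{-cb}\Lambda$. So for large $R_2$ we have $(T-\tau^*)1\le c_1\Lambda$, outside a set of shapes whose probability is as small as we wish.

**4th Step: good shapes.** Apply the arithmetic-geometric mean inequality to the weights around the cycle, and use mass transport. With Proposition 3.1(1) this gives
$$\mathrm E[Y\varphi_3]\le\mathrm E[Y^3T^3(x,x)]\lesssim g,\qquad\mathrm E[Y\varphi_4]\le\mathrm E[Y^5T^4(x,x)]\lesssim g\Lambda.$$
Also $\mathrm E[G\varphi_i]=\mathrm E[\varphi_i\,G1]\lesssim\Lambda\,\mathrm E[Y\varphi_i]$. By Markov's inequality, (4.1) with large constants fails with probability as small as we wish.

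Call a shape good if it satisfies (4.1) and the conclusions of the 2nd and 3rd Steps. On good shapes,
$$T\mathbf 1_{\rm bad}\lesssim\Lambda\,\mathrm P(\text{bad})^{1/2},$$
and we can make the right-hand side at most $c_1\Lambda$. Subtracting the two losses from $m_\sigma\ge3c_1\Lambda$ gives (4.2). ∎

## 5. The equation of state and proof of Theorem 1.2

For $h>0$ let $M(\beta,h)=1-\mathbb E^0e^{-h|\mathcal C|}$.

**Proposition 5.1.** *Let $\varepsilon\ge0$, $h>0$ and $\zeta=\varepsilon+\sqrt h$. If $\zeta\to0$ and $w/\zeta\to0$, then*
$$M(\beta_T+\varepsilon,h)\simeq M_0:=\varepsilon+\sqrt{\varepsilon^2+2h}.$$

Note that $\zeta\le M_0\le2\zeta$ and $M_0/2=\varepsilon+h/M_0$.

*Proof of Theorem 1.2.* Choosing $h$ small enough given $\rho$ and $\varepsilon$, we get $\theta(\beta_T+\varepsilon)\simeq2\varepsilon$. For $d\ge7$ this holds along arbitrary sequences $\rho,\varepsilon\to0$, so $\beta_c=\beta_T$ for all small $\rho$. With Corollary 4.2, we have in all dimensions
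$$0\le\beta_c-\beta_T\lesssim w,\qquad\beta_c\to1.$$
The claims on $\lambda_c$ and $\theta$ follow. The claim on $\chi$ follows from Corollary 4.2 and Lemma 2.3.

At $\beta_c$, put $F_n(u)=\sqrt n\,\mathbb P^0(|\mathcal C|>nu)$. For each fixed $h>0$,
$$\int_0^\infty e^{-hu}F_n(u)\,du=\frac{\sqrt n}h\,M(\beta_c,h/n)\longrightarrow\sqrt{2/h}.$$
The limit is the Laplace transform of $\sqrt{2/(\pi u)}$. The continuity theorem and the monotonicity of $F_n$ give $F_n(u)\to\sqrt{2/(\pi u)}$ for every $u>0$, which is the last claim. ∎

To prove Proposition 5.1, give each path an independent Poisson($h$) number of *tokens*, viewed as extra vertices of degree one. Let $\beta=\beta_T+\varepsilon$. We allow a shape-dependent intensity $\psi\nu$ with $\psi\le\beta$, and write $m(\bar x)$ for the probability that $x$ is connected to a token. For $\psi=\beta$ we have $\mathrm Em=M$.

The first step of a chain gives $m\le h+U(\psi m)$. Since $\|U-1\|_2\to0$, this implies $\|\psi m\|_2\le(1+o(1))(\mathrm E[\psi m]+h)$. Therefore
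$$m\le h+U(\psi m)\le(1+o(1))\,(\mathrm E[\psi m]+2h)\,Y.\tag{5.1}$$

### 5.1 Upper bound

Put $V=V_x=\int_{\mathcal N_x}Y\,d\nu$.

**Lemma 5.2.** *At any intensity $\beta<\beta_T$, if $F=V$ or $F=\min\{V,n\}$, then*
$$\beta\,(\partial_\beta\mathbb E^0F)^2\le\Lambda\,\mathbb E^0F^2.$$

*Proof.* Let $X=|\mathcal C(x)|-1-\beta\nu(\mathcal N_x)$. For a function $\Phi$ of the cluster, the Mecke formula gives
$$\mathbb E[\Phi X]=\beta\,\mathbb E\int_{\mathcal N_x}\big(\Phi(\omega\cup\{z\})-\Phi(\omega)\big)\,\nu(dz).$$
Taking $\Phi=1$ shows that $X$ is centred. Taking $\Phi=F$ gives $\mathbb E[FX]=\beta\,\partial_\beta\mathbb EF$.

For $\Phi=X$, the increment is $1$ plus the analogue of $X$ for the cluster of $z$ outside $\mathcal N_x$. The latter is conditionally centred. So $\mathbb E^0X^2=\beta\langle1,T1\rangle\le\beta\Lambda$, and the Cauchy–Schwarz inequality concludes. ∎

Fix a large $L$ and take the base intensity $\beta_0=\beta_T-L\zeta$. Put $\delta=\beta-\beta_0$ and $\Lambda=\Lambda(\beta_0)\simeq1/(L\zeta)$. Here $g=o(1)$. Lemmas 2.2 and 2.3 give $\mathbb E^0V\simeq\Lambda$ and $\partial_\beta\mathbb E^0V\ge(1-o(1))\Lambda^2$ at $\beta_0$. With Lemma 5.2 and (2.2),
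$$\mathbb E^0V\simeq\Lambda,\qquad\mathbb E^0V^2\ge(1-o(1))\Lambda^3,\qquad\mathbb E^0V^3\lesssim\Lambda^5.\tag{5.2}$$

Suppose that $x$ is connected to a token at intensity $\beta$, but its $\beta_0$-cluster has none. Then some added point in $\mathcal N_x$ is connected to a token through paths outside $\mathcal N_x$. Conditioning on the $\beta_0$-cluster and using the Harris inequality,
$$1-m(\bar x)\ge\mathbb E_{\beta_0}\exp\Big(-h|\mathcal C(x)|-\delta\int_{\mathcal N_x}m\,d\nu\Big).$$
Let $\Psi(u)=\mathbb E^0_{\beta_0}[1-e^{-uV}]$, a concave function. By (5.1),
$$M\le h\chi(\beta_0)+\Psi\big((1+o(1))\,\delta\,(M+2h)\big).$$

Fix $\eta\in(0,1)$, and suppose that $M\ge a:=(1+\eta)M_0$. Divide by $M$, and use concavity, (5.2) and $\delta\Lambda=1+\varepsilon\Lambda+o(1)$. We find
$$1\le\frac{h\Lambda}a+1+\varepsilon\Lambda-\frac{a\Lambda}2+C(a\Lambda)^2+o(1).$$
That is, $a/2\le\varepsilon+h/a+C\zeta/L+o(\zeta)$. But $a/2-\varepsilon-h/a\ge\eta\zeta/2$, a contradiction for large $L$. Hence $\limsup M/M_0\le1$.

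### 5.2 Lower bound

Paths with a large value of $Y$ have more neighbours than typical ones. The differential inequality below therefore thins the paths at rate $Y$.

**Lemma 5.3.** *Fix $\eta>0$. Suppose that $a\to0$, $h/a\to0$ and $\beta M(\beta,h)\le a$. Let $\sigma=(1+\eta)a/2$ and $\psi=\beta e^{-\sigma Y}$. Then eventually $\mathrm E[\psi\,\mathbb E_\psi|\mathcal C(x)|]\le a/h$.*

**Lemma 5.4.** *Suppose that $\sigma\to0$ and $w/\sigma\to0$. Let $Z=\mathrm Ee^{-\sigma Y}$, and mark with a tilde the quantities of the model with shape law $\tilde{\mathrm P}=Z^{-1}e^{-\sigma Y}\mathrm P$. Then $\tilde\beta_T\le\beta_T+o(\sigma)$.*

The law $\tilde{\mathrm P}$ is rotation invariant and has density at most $2$, and $Z=1-\sigma(1+o(1))$.

*Proof of the lower bound in Proposition 5.1.* Fix a small $\eta$, and suppose that $\beta M\le a:=(1-2\eta)M_0$. The intensity $\psi\nu$ of Lemma 5.3 is the tilde model with parameter $\beta Z$. So $\tilde\chi(\beta Z)\le(1+o(1))a/h$.

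It follows that $\tilde\Lambda(\beta Z)\le(1+o(1))a/h$. Otherwise we could lower the parameter until $\tilde\Lambda=(1+\eta')a/h$ for some fixed $\eta'>0$, and contradict Lemma 2.3. By (2.3) and Lemma 5.4,
$$(1-o(1))\frac ha\le\tilde\beta_T-\beta Z\le\sigma-\varepsilon+o(\zeta).$$
But $\varepsilon+h/a\ge M_0/2$, while $\sigma\le(1-\eta)M_0/2$. This is a contradiction. ∎

*Proof of Lemma 5.3.* Consider an intensity $\psi=\beta e^{-sY}$ and any $h>0$, and put $\mathcal M(s,h)=\mathrm E[\psi m]$. The cluster of $x$ has exactly one token with probability $h\,\partial_hm$.

Suppose that it has at least two. Among the paths whose removal separates $x$ from all tokens, which include $x$ itself, let $z$ be the last along a chain to a token. By Menger's theorem, $z$ is joined to two tokens by chains that meet only at $z$.

If $z\ne x$, condition on the cluster of $x$ without $z$. It has no token, and the two chains avoid its neighbourhood after leaving $z$. Let $m^-(z)$ be the conditional probability that $z$ reaches a token outside this neighbourhood. If $z=x$, set $m^-=m$.

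The two chains provide two neighbours $u$ of $z$, each a path or a token, with the following property: $u$ reaches a token without using $z$, and disjointly from some chain joining $z$ to a token. Apply Markov's inequality to the number of such $u$, then Mecke and BK. The conditional probability of the double connection is at most
$$\tfrac12\,\big(h+U(\psi m)\big)(\bar z)\;m^-(z).$$
Summing over $z$ with the Mecke formula and using (5.1), we get
$$\mathcal M\le h\,\partial_h\mathcal M+\frac{1+o(1)}2\,(\mathcal M+2h)\,\mathcal P,\tag{5.3}$$
where
$$\mathcal P=\mathrm E[\psi Ym]+\mathrm E\Big[\psi(\bar x)\int\psi(\bar z)Y(\bar z)\,\mathbb P(z\text{ is pivotal})\,\nu(dz)\Big].$$
Here $z$ is pivotal if adding it, with its tokens, creates a connection from $x$ to a token.

Return to the value of $h$ in the statement, and put $f(u)=\mathcal M((1-u)\sigma,uh)$ for $0<u\le1$. This function is non-decreasing. Write $D$ for $\partial_h\mathcal M$ at the same point, so that $uhD\le f$. Sprinkling paths and tokens and applying Fatou's lemma shows that the lower right derivative of $f$ is at least $\sigma\mathcal P+hD$.

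Whenever $f(u)>ua$ we have $uh=o(f)$, and (5.3) gives
$$\sigma\mathcal P+hD\ge a\Big(1-\frac{uhD}f\Big)+hD\ge a.$$
So if $f(u)-ua$ is positive somewhere, it cannot decrease afterwards. This would contradict $f(1)\le a$. Hence $\mathcal M(\sigma,uh)\le f(u)\le ua$ for all $u$. Divide by $uh$ and let $u\to0$. ∎

*Proof of Lemma 5.4.* Let $\beta_1=\beta_T-\sigma$, so that $\Lambda=\Lambda(\beta_1)\simeq1/\sigma$. Let $T^-\le T_{\beta_1}$ be the two-point kernel for the intensity $\beta_1e^{-\sigma Y}\nu$. The missing intensity is at most $\beta_1\sigma Y\nu$. The first bound of (2.1) holds equally with this base intensity, and gives
$$\frac1{\|Y^{1/2}T^-Y^{1/2}\|}\le\frac1\Lambda+\beta_1\sigma\simeq2\sigma.$$

With $\varrho=Z^{-1}e^{-\sigma Y}$ we have $\tilde\Lambda(\beta_1Z)=\|\varrho^{1/2}T^-\varrho^{1/2}\|$. Both $Y$ and $\varrho$ tend to $1$ in every $L^p$, and $\hat T^-(0)/\Lambda$ is bounded in $L^4$ by (2.4). So each of the two weighted norms equals $\|T^-\|+o(\Lambda)$. Thus
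$$\frac{1-o(1)}{2\sigma}\le\tilde\Lambda(\beta_1Z)\lesssim\frac1\sigma.$$
Corollary 4.2 for the tilde model now gives
$$\tilde\beta_T\le\beta_1Z+2\sigma+o(\sigma)=\beta_T+o(\sigma).\qquad∎$$

## 6. Proofs of Theorems 1.1 and 1.3

### 6.1 From intensity to time

By scaling, $\lambda_c(t,r)=t^{-d/2}\lambda_c(1,r/\sqrt t)$. So $\lambda_c(t,r)$ is non-increasing in $t$, while $t^{d/2}\lambda_c(t,r)$ is non-decreasing. Hence $\lambda_c$ is continuous in $t$, and $\lambda_c(t_c(r),r)=1$. We also need a lower bound on its rate of decrease.

**Lemma 6.1.** *Let $d\ge7$. There is $c_2>0$ such that, for all small $\rho$ and $\delta$,*
$$\lambda_c(1,(1+\delta)\rho)\ge\big(1-(d-c_2)\delta\big)\,\lambda_c(1,\rho).$$

*Proof of Theorem 1.1.* For small $r$ and $\varepsilon$, and $t$ close to $t_c(r)$, Lemma 6.1 and the scaling relation give
$$(1+\varepsilon)^{-d/2}\le\frac{\lambda_c((1+\varepsilon)t,r)}{\lambda_c(t,r)}\le1-c\varepsilon.$$
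Thus $1/\lambda_c(t,r)-1$ has the sign and the order of $t/t_c(r)-1$. Since $w=0$, Theorem 1.2 gives two-sided bounds uniformly for small $\rho$, small $\varepsilon$ and large $n$. Bounded $n$ follows by monotonicity. ∎

*Proof of Lemma 6.1.* Let $B$ be the indicator kernel of the pairs that are adjacent at radius $(1+\delta)\rho$ but not at radius $\rho$. The volume of the $\rho$-neighbourhood of a bounded set is a concave function of $\rho^d$, by Kneser's lemma [Kn, St]. Hence $0\le\hat B(0)\le C\delta\,U$.

By Proposition 2.1(1), $v(\rho/L)\ge2L^{-d}v(\rho)$ for a large constant $L$. Concavity then gives, for a suitable $c_2$,
$$\langle1,B1\rangle=\frac{v((1+\delta)\rho)}{v(\rho)}-1\le\big((1+\delta)^d-1\big)\frac{1-2L^{-d}}{1-L^{-d}}\le(d-2c_2)\delta.$$

Take $\beta=(1-(d-c_2)\delta)\beta_c$ at radius $\rho$, so that $1/\Lambda\simeq(d-c_2)\delta$ as $\rho,\delta\to0$. Cut chains at the new edges. By Mecke and BK, the mean cluster size at the larger radius is at most $\sum_n\langle1,(\beta GB)^nG1\rangle$.

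By Lemma 2.3, $\beta\hat G(0)\hat B(0)$ is within $o(1)$ in norm of the rank-one operator $f\mapsto\Lambda\langle1,Bf\rangle$. This operator has bounded norm, and its eigenvalue is at most $(d-2c_2)/(d-c_2)+o(1)<1$. So the series converges, and there is no percolation at the larger radius. ∎

### 6.2 Proof of Theorem 1.3

Let $\beta=(1-Lw)\beta_c$. For large $L$, Corollary 4.2 gives $\Lambda\asymp1/(Lw)$. With Lemma 2.3, it also gives the upper bound in the theorem.

For the lower bound, put
$$g_1=N^{-1}\Lambda^{3-d/2}\asymp L^{-(6-d)/2},\qquad\delta=\frac1{2\Lambda}.$$
We show that (2.1) overcounts by a definite amount, because two large clusters that can be joined in one place can often be joined in another.

Let $\mathbb Q$ be the measure $\mathrm P(d\bar x)\,\nu(dy)\,\mathbb P(d\omega)$, with $x_0=0$, restricted to $\{y\notin\mathcal N_x\}$. Put $\Gamma=\nu(\mathcal N_x\cap\mathcal N_y)$.

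The series in (2.1) bounds the expected number of sequences of added points that link $x$ to $y$ by disjoint chains. On $\{y\notin\mathcal N_x\}$, the sequences of length one form a Poisson variable of mean $\delta\Gamma$. All but one of them are superfluous. With $\Phi(u)=u-1+e^{-u}$, this gives
$$\langle1,T_{\beta+\delta}1\rangle\le2\Lambda-\int\Phi(\delta\Gamma)\,d\mathbb Q.\tag{6.1}$$

By Lemmas 2.2 and 2.3, $\int\Gamma\,d\mathbb Q=\langle1,\dot T1\rangle\ge\frac34\Lambda^2$ for large $L$. We discard two contributions to this integral.

*Distant pairs.* By (3.1) and Proposition 3.1(3), the region $|y_0|>D\sqrt\Lambda$ contributes at most $Ce^{-cD}\Lambda^2$.

*Small clusters.* Let $n=\eta\Lambda^2$. Conditioning on $\mathcal C(x)$ shows that $\{V_x\le n\}$ contributes at most $C\Lambda\,\mathbb E^0\min\{V,n\}$. By mass transport, the same is true of $\{V_y\le n\}$. Lemma 5.2 gives
$$\partial_\beta\sqrt{\mathbb E^0\min\{V,n\}}\lesssim\sqrt{n\Lambda}$$
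at intensities above $1/2$. Integrate from the intensity at which $\Lambda=\sqrt n$, using $\Lambda'\ge\frac56\Lambda^2$. We get $\mathbb E^0\min\{V,n\}\lesssim\sqrt n=\sqrt\eta\,\Lambda$.

So for suitable constants $D$ and $\eta$, the event $\Omega=\{|y_0|\le D\sqrt\Lambda,\ V_x>n,\ V_y>n\}$ satisfies $\int_\Omega\Gamma\,d\mathbb Q\ge\Lambda^2/2$. The two clusters are disjoint under $\mathbb Q$, so BK and Markov's inequality give
$$\mathbb Q(\Omega)\lesssim N\Lambda^{d/2}\,(\Lambda/n)^2\lesssim\Lambda/g_1.$$
Since $\Phi$ is convex and $\Phi(0)=0$, Jensen's inequality yields
$$\int\Phi(\delta\Gamma)\,d\mathbb Q\ge\frac{C\Lambda}{g_1}\,\Phi(cg_1)\ge cg_1\Lambda.$$
By (6.1) and Lemma 2.3, $\Lambda(\beta+\delta)\le(2-cg_1+o(1))\Lambda$. Finally, by (2.3),
$$\beta_c-\beta\ge\delta+\frac1{\Lambda(\beta+\delta)}\ge\frac{1+cg_1-o(1)}\Lambda.$$
As $\chi\simeq\Lambda$ and $\beta_c\to1$, this is the lower bound. ∎

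## 7. Estimates on sausages: proof of Proposition 2.1

Write $\mu=\mathrm{Leb}\otimes\mathrm P$ and $D(\bar y)=\mu\{x:x\sim\bar y\}$, so that $\mathrm ED=v$.

### 7.1 Moments

Let $K$ be the sausage of radius $2\rho$ around $\bar y$. Then $D(\bar y)$ is the expected volume swept by $-K$ along a Brownian path up to time $1$. This expected volume is subadditive in time, with asymptotic slope $\mathrm{cap}(K)$ [Sp]. So $D\ge\mathrm{cap}(K)$.

In the other direction, $D\le e\int\mathrm E_z[e^{-H_K}]\,dz$, where $H_K$ is the hitting time of $K$. The integral is the capacity of $K$ for Brownian motion killed at rate one [PS]. The killed Green function is at least $ce^{-2|z|}$ times the ordinary one. So $D\lesssim e^{2\,\mathrm{diam}K}\,\mathrm{cap}(K)$.

By [EP, Lemmas 4.3 and 4.4], both $\mathrm E\,\mathrm{cap}(K)$ and $\|\mathrm{cap}(K)\|_2$ are of order $1/\log(1/\rho)$ for $d=4$, and of order $\rho^{d-4}$ for $d\ge5$. Part 1 follows by Cauchy–Schwarz.

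We next use Kac's moment argument. Take a translation invariant measure on a family of open sets, and let $X$ be the measure of the sets hit by a Brownian motion before a fixed time. Order $p$ hitting times, apply the strong Markov property at the last but one, and integrate over the last set. By induction, $\mathrm EX^p\le p!\,(\mathrm EX)^p$.

Apply this first to $\bar x$ given $\bar y$, and then to $\bar y$. We obtain
$$\mathrm ED^p\le p!\,v^p,\qquad\mathrm EU^p\le(p!)^2.\tag{7.1}$$
If $x\sim y$, then $|x_0-y_0|\le\mathrm{diam}\,\bar x+\mathrm{diam}\,\bar y+2\rho$. Part 5 follows from (7.1) and the Gaussian tails of the diameters.

### 7.2 Cutting the paths

Let $m\le N^{1/d}$ be an integer, so that $m\le1/\rho$. Cut $\bar x$ and $\bar y$ into pieces $x^i$ and $y^j$ of duration $1/m$. Put
$$U_{ij}(k)=N\int\mathbf 1\{x^i\sim y^j+z\}\,e^{\mathrm ik\cdot z}\,dz.$$
By scaling and part 1, $\mathrm EU_{ij}(0)=Nm^{-d/2}v(\rho\sqrt m)\lesssim m^{-2}$. The argument for (7.1) then gives
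$$\|U_{ij}(0)\|_p\le C_p\,m^{-2}.\tag{7.2}$$

We show that two sausages rarely meet in two different pairs of pieces. Let $P(y)=\mathrm P(\bar x\sim y)$ and $m_0=\lfloor N^{1/d}\rfloor$. Split $P\le P_1+P_2$ according to whether the contact involves $\bar x$ before or after time $1/m_0$. Then $\int P_1\,d\mu\lesssim v/m_0$ by (7.2). Also $P_2(y)\lesssim m_0^{d/2}D(\bar y)$, since the position at time $1/m_0$ has density at most $m_0^{d/2}$. Hence
$$\int P^2\,d\mu\lesssim v/m_0+m_0^{d/2}\,\mathrm ED^2\lesssim vN^{-1/d}.\tag{7.3}$$

If two pairs of pieces meet, then one of the two paths meets the other both before and after one of its own cut times. Seen from that time, its past and future are independent Brownian paths. So (7.3) bounds the expected volume of the corresponding shifts $z$.

There are at most $2m$ cut times and $m^2$ pairs. The remainder $R(k)=\hat A(k)-\sum_{i,j}U_{ij}(k)$ therefore satisfies $\|R(k)\|_1\lesssim m^3N^{-1/d}$. It is bounded in $L^4$ by (7.2), so by interpolation
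$$\|R(k)\|_2\lesssim mN^{-1/(3d)}.\tag{7.4}$$

The variables $U_{ij}(0)$ and $U_{i'j'}(0)$ are independent when $i\ne i'$ and $j\ne j'$. So their sum has variance $O(1/m)$. Take $m=\lfloor N^{1/(6d)}\rfloor$ and recall that $\mathrm EU=1$. Then $\|U-1\|_2\to0$, and (7.1) gives part 2.

If $i'\ge i+2$, the product $U_{ij}(k)\overline{U_{i'j'}(k)}$ contains the factor $e^{-\mathrm ik\cdot\Delta}$, where $\Delta$ is the increment of $\bar x$ over piece $i+1$. This increment is independent of the other factors. Consequently
$$\Big\|\sum_{i,j}U_{ij}(k)\Big\|_2^2\lesssim\frac1m+e^{-|k|^2/(2m)}.$$
For $|k|\ge1$ take $m=\lfloor\min\{|k|,N^{1/(6d)}\}\rfloor$ and use (7.4). This bounds the Hilbert–Schmidt norm of $\hat A(k)$ and proves part 3.

### 7.3 Short cycles

By Plancherel's formula,
$$\mathrm EA^n(x,x)=\frac1{N(2\pi)^d}\int\mathrm{tr}\,\hat A(k)^n\,dk\qquad(n=2,4),$$
and $\mathrm EA^2(x,x)=1$. Splitting the integral at $|k|=N^{1/(2d)}$ and using part 3,
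$$\mathrm EA^4(x,x)\lesssim N^{-1/2}+\sup_{|k|\ge N^{1/(2d)}}\|\hat A(k)\|^2\lesssim N^{-c}.$$
Moreover $A^4(x,x)\le A^31\lesssim Y$ and $A^2(x,x)\le Y$. By Cauchy–Schwarz, $A^3(x,x)^2\le A^2(x,x)A^4(x,x)$. Since all moments of $Y$ are bounded, Hölder's inequality gives part 4. ∎
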